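# Large global solutions of three-dimensional Nernst–Planck–Navier–Stokes systems with general ionic species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin, Ignatova and Lee proved global regularity of the three-dimensional Nernst–Planck–Stokes system with Dirichlet data for two monovalent species, and for monovalent species with equal diffusivities. We extend their theorem to a neighbourhood of these mixtures, with arbitrary further species in trace amounts. We then remove all restrictions on the number of species, the valences and the diffusivities in three large-data regimes: strong voltage, added salt, and spherical symmetry. We also treat arbitrary valences and nearly equal diffusivities at small Debye length. The last three results hold for Navier–Stokes coupling without an a priori assumption on the velocity.

## 1. Known results and the new theorem

Let $\Omega\subset\mathbb R^3$ be bounded, connected and smooth, with outer normal $n$. For $i=1,\dots,m$ consider

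$$\partial_tc_i+u\cdot\nabla c_i=D_i\operatorname{div}(\nabla c_i+z_ic_i\nabla\Phi),\qquad -\epsilon\Delta\Phi=\rho=\sum_iz_ic_i,\tag{1}$$

$$\partial_tu+\iota\,u\cdot\nabla u-\nu\Delta u+\nabla p=-K\rho\nabla\Phi,\qquad \operatorname{div}u=0,\tag{2}$$

with $c_i=\gamma_i$, $\Phi=W$ and $u=0$ on $\partial\Omega$. Here $\iota=0$ (Stokes) or $\iota=1$ (Navier–Stokes), $z_i\ne0$, and $D_i,\epsilon,\nu,K>0$. The functions $\gamma_i>0$ and $W$ are smooth and time independent. The initial data are $0\le c_i^0\in W^{2,6}$ with trace $\gamma_i$, and $u_0\in V=\{u\in H_0^1:\operatorname{div}u=0\}$. A *strong solution* has $c,u\in L^\infty_tH^1\cap L^2_tH^2$.

### Previous work

Constantin, Ignatova and Lee [1] proved global regularity with Stokes coupling for all data in two cases:

- $m=2$ and $z_1=-z_2=1$;
- all $z_i=\pm1$ and all $D_i$ equal.

With Navier–Stokes coupling they assume $u\in L^4_tV$. Lee treated other boundary conditions [2] and the long-time dynamics [3], again for two species or for equal $D_i$ and equal $|z_i|$.

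For general species, global weak solutions are known under other boundary conditions [4, 5], and global strong solutions are known in two dimensions [6]. In three dimensions, the global strong solutions I know of start near a Boltzmann equilibrium [7] or have small concentrations in $L^{3/2}$ [8]. The 2026 paper [8], on the Darcy model, lists the large-data problem as open. The 2026 three-species paper [9] is restricted to two dimensions. The quasi-neutral limit with electroneutral boundary data is justified on finite time intervals in [10].

The preprint [11] announces an unrestricted whole-space result, which would include regularity for the Navier–Stokes equations themselves. It does not treat boundaries, and I do not rely on it.

### Statement

We say that the data have **size at most $R$** if

$$m,\ K,\ \epsilon^{\pm1},\ \nu^{\pm1},\ D_i^{\pm1},\ |z_i|^{\pm1},\ \|\gamma_i\|_{C^3},\ \|W\|_{C^3},\ \|c_i^0\|_\infty,\ \|u_0\|_2\ \le R.$$

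All data have finite size. We call $u_0$ **admissible** if (2) with zero right side has a global strong solution starting at $u_0$. For Stokes every $u_0\in V$ is admissible. For Navier–Stokes every small $u_0\in V$ is admissible.

**Theorem.** *Fix $\Omega$ and any $R\ge1$. There are positive thresholds $\delta,\kappa,A_0,\Lambda_0$ such that the Stokes-coupled system has a unique global strong solution in each of the following cases.*

**A. Two approximate families and trace species.** *The data have size at most $R$. There are $z_+>0>z_-$ and $D_\pm$, with $|z_\pm|,D_\pm\in[1/R,R]$, such that each species satisfies one of*
$$|z_i-z_+|+|D_i-D_+|\le\delta,\qquad |z_i-z_-|+|D_i-D_-|\le\delta,\qquad \|c_i^0\|_\infty\le\delta .$$
*Here $\delta=\delta(\Omega,R)$.*

**B. Arbitrary species, strong voltage.** *Fix a smooth nonconstant $W_0$ on $\partial\Omega$, with harmonic extension $\phi$, and let $\Sigma_i=\{x\in\partial\Omega:z_i\partial_n\phi\ge0\}$. Take data of size at most $R$ with $K\operatorname{osc}_{\Sigma_i}\gamma_i\le\kappa$ for all $i$. Replace $W$ by $W+AW_0$ with $A\ge A_0$. Here $\kappa$ and $A_0$ depend on $\Omega,R,W_0$.*

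**C. Arbitrary species, added salt.** *Take data of size at most $R$ and a nonzero $\bar c\in[0,\infty)^m$ with $\sum z_i\bar c_i=0$. Add $\Lambda\bar c_i$ to $c_i^0$ and to $\gamma_i$, where $\Lambda\ge\Lambda_0(\Omega,R,\bar c)$.*

**D. Arbitrary valences, small Debye length.** *The size bounds hold, except those on $\epsilon$ and $K$. In addition,*
$$\|c^0\|_{W^{2,6}}\le R,\qquad \sum c_i^0\ge\frac1R,\qquad \sum z_i\gamma_i=0,\qquad \Big\|\sum z_ic_i^0\Big\|_6\le R\epsilon,$$
*and $\epsilon+K\epsilon+\max|D_i-D_j|\le\delta(\Omega,R,\nu,u_0)$.*

**E. Arbitrary species, spherical symmetry.** *$\Omega$ is a ball, the $c_i^0$ are radial, $W$ is constant and $u_0=0$. No parameter is assumed small or large.*

*The concentrations are bounded uniformly in time, in $L^\infty$ in cases A, B, D and in $L^2$ in case C.*

*With Navier–Stokes coupling, the solution in cases A–C continues as long as $\int_0^t\|u\|_V^4$ stays finite. It is global without this condition in case E. The same holds in cases C and D if $u_0$ is admissible, with $\Lambda_0$ then also depending on $\nu$ and $u_0$.*

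### Comments

Case A contains both existence theorems of [1]. There the differences vanish, so $R$ is unrestricted.

In case B, $\Sigma_i$ is the part of the boundary where species $i$ is injected or drifts tangentially. Suppose $\partial\Omega$ consists of two disjoint electrodes, with $W_0=0$ on one and $W_0=1$ on the other, and each $\gamma_i$ is constant on each electrode. By Hopf's lemma each $\Sigma_i$ is one electrode, so the oscillation condition is automatic. In this setting, **for any mixture and any initial data, a large enough voltage prevents blow-up.**

In case C, the salt may consist of just one cation and one anion. The original boundary data and voltage are arbitrary.

I do not settle the problem for arbitrary species together with completely arbitrary data. The thresholds in A–D depend on $R$.

## 2. Tools

We use the following results of [1, Section 2], valid for all $m,z_i,D_i$. There is a unique strong solution on a maximal interval $[0,T_*)$, and $c_i\ge0$. If $T_*<\infty$, then

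$$\int_0^{T_*}\big(\|\rho\|_2^4+\iota\|u\|_V^4\big)\,dt=\infty.\tag{3}$$

So it suffices to bound $c$ in $L^2$, and also $u$ in $V$ for the unconditional Navier–Stokes statements.

Fix $T<T_*$. Each $c_i$ solves a linear heat equation whose lower-order coefficients $u-D_iz_i\nabla\Phi$ and $D_iz_i\rho/\epsilon$ lie in $L^\infty(0,T;L^6)$. By [12, Theorem IV.9.1 and Lemma II.3.3], $c\in W^{2,1}_6(\Omega\times(0,T))$, and $c,\nabla c$ are Hölder continuous. For the $H^1$ data of [1], a time cutoff gives this regularity for $t>0$, and one restarts at a time when $c(t)\in W^{2,6}$.

Write $\Phi=\Phi_W+\Phi_0$, where $\Phi_W$ is the harmonic extension of the boundary potential. Set

$$[f]_p=\sup_{0\le t\le T}\|f\|_{L^p(\Omega\times((t-1)_+,t))},\qquad \mathcal N(f)=\sup_{t\le T}\|f\|_2+[\nabla f]_2 .$$

If $f$ vanishes on $\partial\Omega$, then $[f]_{10/3}\le C\mathcal N(f)$. If $y,h\ge0$ and $y'+\lambda y+\|f\|_2^2\le h$, Gronwall's lemma gives

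$$\sup y+[f]_2^2\le C_\lambda\Big(y(0)+\sup_t\int_{(t-1)_+}^th\Big).\tag{4}$$

In particular, if the force in (2) equals $F$ up to a gradient, then

$$\mathcal N(u)\le C(\|u_0\|_2+[F]_2).\tag{5}$$

Constants $C,\lambda>0$ may depend on the quantities on which the thresholds depend. They never depend on $T,\delta,A$ or $\Lambda$. Every $o(1)$ is uniform in $T$ and in the data. In cases A–D we assume bounds on $[0,T]$ that hold strictly at time zero and then improve them. By continuity, they hold up to $T_*$.

If $s\ge0$ in $\Omega$ and $s\le k$ on $\partial\Omega$, integration by parts gives

$$\int s\nabla\Phi\cdot\nabla(s-k)_+=\frac1{2\epsilon}\int\rho\,(s^2-k^2)_+ .\tag{6}$$

**Lemma 1.** *Suppose $m,\epsilon^{-1},D_j^{\pm1},|z_j|\le R$, all $c_j\le M$ on $[0,T]$, and $c_i^0\le k\le M$. Then*
$$c_i\le k+C\,[(c_i-k)_+]_1^{2/7}\quad\text{on }[0,T],$$
*where $C=C(\Omega,R,M)$ is independent of $u$ and of the boundary potential.*

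*Proof.* For $l\ge k$ put $f_l=(c_i-l)_+$ and $a(l)=[f_l]_1$. Testing (1) with $f_l$ and using (6),
$$\tfrac12\tfrac d{dt}\|f_l\|_2^2+D_i\|\nabla f_l\|_2^2\le C\|f_l\|_1 .$$
Poincaré's inequality and (4) give $\mathcal N(f_l)^2\le Ca(l)$. Hence for $l'>l$,
$$a(l')\le(l'-l)^{-7/3}[f_l]_{10/3}^{10/3}\le C(l'-l)^{-7/3}a(l)^{5/3}.$$
The De Giorgi–Stampacchia iteration now gives $a(k+Ca(k)^{2/7})=0$. ∎

The next lemma is a standard stability argument; compare [14].

**Lemma 2.** *Let $u_0$ be admissible. There are $\delta_0,U_0>0$ such that any strong solution of (2) on $[0,T]$, with datum $u_0$ and a force satisfying $[F]_2\le\delta_0$, obeys $\sup_t\|\nabla u\|_2\le U_0$.*

*Proof.* Let $\bar u$ be the unforced solution. Since $\|\nabla\bar u\|_2^2$ is integrable on $(0,\infty)$, it is small at some time, and it then stays small. Hence it is bounded, and $\|\nabla\bar u\|_2^4$ is integrable.

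Let $y=\|\nabla(u-\bar u)\|_2^2$. Test the equation for $u-\bar u$ with the Stokes operator applied to $u-\bar u$. The Sobolev and Agmon inequalities give
$$y'+2\lambda y\le Cy^3+C\|\nabla\bar u\|_2^4\,y+C\|F\|_2^2,\qquad y(0)=0 .$$
As long as $Cy^2\le\lambda$, Gronwall's lemma gives $y\le C'[F]_2^2$. For small $\delta_0$ the condition therefore persists. ∎

## 3. Proof of case A

Partition the species into $I_+,I_-,I_0$ according to the three alternatives. Assume all $c_i\le M:=R^4+2$ on $[0,T]$. Then $\|\nabla\Phi\|_\infty\le C$, and $\mathcal N(u)\le C$ by (5). Testing (1) with $c_i$ minus the harmonic extension of $\gamma_i$ gives $[\nabla c]_2\le C$. Below, $o(1)$ refers to $\delta\to0$.

**Trace species.** We use a logarithmic estimate of the kind used for noncoercive equations [15]. Let $i\in I_0$, and put
$$\ell=\log_+(c_i/\delta),\qquad Q(s)=\int_0^s(1-\delta/\tau)_+\,d\tau .$$
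Then $s/2-\delta\le Q(s)\le s$, and $\ell=0$ on $\partial\Omega$. Testing (1) with $Q'(c_i)$ gives
$$\frac d{dt}\int Q(c_i)=-D_i\delta\int\big(|\nabla\ell|^2+z_i\nabla\Phi\cdot\nabla\ell\big)\le\delta\,(C-\lambda\|\ell\|_2^2).$$
Fix $\theta>0$. If $\int Q(c_i)\ge\theta$, then $c_i\ge\theta/(2|\Omega|)$ on a set of measure at least $\theta/(2M)$. The right side is then negative once $\delta$ is small in terms of $\theta$. Since $Q(c_i^0)=0$, it follows that $\int Q(c_i)\le\theta$ at all times. Thus $\sup_t\|c_i\|_1=o(1)$.

**The two families.** Put $P_\pm=|z_\pm|\sum_{I_\pm}c_i$. Then $\rho=P_+-P_-+e$ with $\sup_t\|e\|_1=o(1)$, and
$$\partial_tP_\pm+u\cdot\nabla P_\pm=D_\pm\operatorname{div}(\nabla P_\pm+z_\pm P_\pm\nabla\Phi)+\operatorname{div}F_\pm,\qquad |F_\pm|\le C\delta(1+|\nabla c|).$$
Let $k=R^3$. The functions $p_\pm=(P_\pm-k)_+$ vanish initially and on $\partial\Omega$. Test with $p_\pm/(D_\pm|z_\pm|)$, add, and use (6):
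$$\frac d{dt}\sum_\pm\frac{\|p_\pm\|_2^2}{D_\pm|z_\pm|}+\lambda\sum_\pm\|\nabla p_\pm\|_2^2\le-\frac1\epsilon\int\rho\,\big\{(P_+^2-k^2)_+-(P_-^2-k^2)_+\big\}+C\sum_\pm\|F_\pm\|_2^2 .$$
The expression in braces is bounded, and its product with $P_+-P_-$ is nonnegative. This is the two-species sign structure of [1, 3]. The first term on the right is therefore at most $C\|e\|_1$.

By (4), $\sup_t\|p_\pm\|_2=o(1)$. Now $(c_i-R^4)_+\le Rp_\pm$ for $i\in I_\pm$, and $(c_i-R^4)_+\le c_i$ for $i\in I_0$. Lemma 1 gives $c_i\le R^4+1$ for small $\delta$, which improves the assumed bound. ∎

## 4. Proof of case B

The idea that a strong incompressible drift can suppress concentration goes back to [16, 17]. Here there is an additional difficulty. The voltage also drives the fluid with a force of order $A$, so the flow could cancel the drift. Inequality (7) below rules this out.

Put $U=u/A$ and $\Phi_1=\Phi-A\phi$. The sets $\Sigma_i$ are nonempty because $\int_{\partial\Omega}\partial_n\phi=0$. Define
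$$J_i=\big[\min_{\Sigma_i}\gamma_i,\ \max_{\Sigma_i}\gamma_i\big],\qquad f_i=\operatorname{dist}(c_i,J_i).$$
Assume on $[0,T]$ that $c_i\le R+2$ and $\mathcal N(U)\le\eta$, where $\eta\le1$ is chosen below. Then $f_i$, $\nabla\Phi_1$ and $\Delta\Phi_1$ are bounded independently of $A$.

**Step 1.** We claim that, as $A\to\infty$,

$$[f_i\nabla\phi]_2\le C[f_iU]_2+o(1).\tag{7}$$

Let $\mu=D_i|z_i|$ and $\varphi=(\operatorname{sign}z_i)\phi+\|\phi\|_\infty\ge0$. Then
$$\partial_tc_i+A(U-\mu\nabla\varphi)\cdot\nabla c_i=D_i\Delta c_i+D_iz_i\operatorname{div}(c_i\nabla\Phi_1),$$
and $U-\mu\nabla\varphi$ is divergence free.

Fix $\theta>0$. Let $h(s)=(\operatorname{dist}(s,J_i)-\theta)_+^2$, a convex $C^{1,1}$ function, and put $H=h(c_i)$. Since $\gamma_i$ is Lipschitz, $H=0$ at boundary points within distance $\theta/C$ of $\Sigma_i$. Choose a smooth $0\le\vartheta\le1$ that vanishes near $\Sigma_i$ and equals $1$ at distance at least $\theta/C$ from $\Sigma_i$.

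Let $d$ be the distance to $\partial\Omega$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. For small $\ell>0$ define
$$\zeta=\varphi\,\big(1-\vartheta\,\chi(d/\ell)\big)\ge0 .$$
Both $H\zeta$ and $h'(c_i)\zeta$ vanish on $\partial\Omega$.

Test the equation with $h'(c_i)\zeta$. By convexity, its right side contributes at most
$$-D_i\int\nabla H\cdot\nabla\zeta+D_iz_i\int\zeta\big(\nabla\Phi_1\cdot\nabla H+c_ih'(c_i)\Delta\Phi_1\big).$$
Since $H$ is bounded, one more integration by parts bounds this by $C\|\zeta\|_{C^2}$. Therefore

$$\frac d{dt}\int H\zeta\le A\int H\,(U-\mu\nabla\varphi)\cdot\nabla\zeta+C_{\theta,\ell}.\tag{8}$$

On $\partial\Omega\cap\operatorname{supp}\vartheta$ we have $\partial_n\varphi<0$. So $\nabla\varphi\cdot\nabla d\ge0$ on $\{d<\ell\}\cap\operatorname{supp}\vartheta$ when $\ell$ is small. Since $\chi'\le0$,
$$\nabla\varphi\cdot\nabla\zeta\ge|\nabla\phi|^2-C_\theta\mathbf 1_{d<\ell},\qquad |\nabla\zeta|\le|\nabla\phi|+C_\theta\,d^{-1}\mathbf 1_{d<\ell}.$$
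Hardy's inequality gives $\int_{d<\ell}|U|/d\le C\ell^{1/2}\|\nabla U\|_2$. Divide (8) by $A$, integrate over a time interval of length at most one, and apply Young's inequality:
$$\iint H|\nabla\phi|^2\le\mu^{-2}\iint H|U|^2+C_\theta\ell^{1/2}+C_{\theta,\ell}/A .$$
Since $f_i-\theta\le\sqrt H\le f_i$, we obtain (7) by choosing first $\theta$, then $\ell$, then $A$.

**Step 2.** By (7), $[f_i\nabla\phi]_2\le C\eta$ for $A\ge A_0(\eta)$. The field $\nabla\phi$ is real analytic and not identically zero, so its zero set has measure zero. Hence
$$[f_i]_5\le\varpi(\eta):=C\inf_{\tau>0}\big(|\{|\nabla\phi|<\tau\}|+\eta^2\tau^{-2}\big)^{1/5},$$
and $\varpi(\eta)\to0$ as $\eta\to0$. Since $(c_i-R)_+\le f_i$, Lemma 1 gives $c_i\le R+1$ if $\eta$ is small.

Pick $a_i\in J_i$ and let $\bar\rho=\sum z_ia_i$. The field $\bar\rho\nabla\phi$ is a gradient, and $K|\rho-\bar\rho|\le C(\kappa+\sum f_i)$. By (5), (7) and Hölder's inequality,
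$$\mathcal N(U)\le C\kappa+C\sum_i[f_i]_5[U]_{10/3}+o(1)\le C\kappa+C\varpi(\eta)\,\eta+o(1).$$
Fix $\eta$ so that also $C\varpi(\eta)\le1/4$. Then choose $\kappa$ small and $A_0$ large, so that $\mathcal N(U)\le\eta/2$. Both assumed bounds are improved. ∎

## 5. Proof of case C

Here $\gamma_i$ denotes the boundary data before salt is added. We first subtract the linear Debye layer. Let $s=\sum z_i^2\bar c_i>0$ and solve
$$\epsilon\Delta r=\Lambda s\,r\ \text{ in }\Omega,\qquad r=\sum z_i\gamma_i\ \text{ on }\partial\Omega .$$
The maximum principle gives $\|r\|_\infty\le C$. Also, $r$ minimizes $\int(\epsilon|\nabla r|^2+\Lambda sr^2)$ among functions with its boundary values. Comparison with a layer of width $\Lambda^{-1/2}$ gives $\|r\|_2^2\le C\Lambda^{-1/2}$.

Let $G_i$ be $z_i\bar c_ir/s$ plus the harmonic function that makes $G_i=\gamma_i$ on $\partial\Omega$. Then
$$\|G_i\|_\infty\le C,\qquad \sum z_iG_i=r,\qquad \epsilon\Delta G_i=\Lambda z_i\bar c_i\,r .$$
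Put $v_i=c_i-\Lambda\bar c_i-G_i$ and $q=\sum z_iv_i=\rho-r$. Then $v=0$ on $\partial\Omega$, $\|v(0)\|_2\le C$, and

$$\partial_tv_i+(u-D_iz_i\nabla\Phi_W)\cdot\nabla v_i-D_i\Delta v_i+\frac\Lambda\epsilon D_iz_i\bar c_i\,q=\operatorname{div}B_i,\tag{9}$$

where $B_i=-G_iu+D_iz_i(G_i\nabla\Phi+v_i\nabla\Phi_0)$.

Say $\bar c_1>0$, and let $J=\{j:\bar c_j=0\}$. Put $\tilde v_1=v_1+z_1^{-1}\sum_Jz_jv_j$ and $\tilde v_i=v_i$ for $i\ne1$. Then $q=\sum_{i\notin J}z_i\tilde v_i$. Moreover, $\tilde v_1$ solves (9) with $i=1$ and with $B_1$ replaced by
$$B_1+\sum_{j\in J}\frac{z_j}{z_1}\Big(B_j+(D_j-D_1)\nabla v_j+(D_jz_j-D_1z_1)v_j\nabla\Phi_W\Big).$$
This field has $L^2$ norm at most $C\|B\|_2+C\sum_J\|\nabla v_j\|_2$. Define
$$y=\sum_{i\notin J}\frac{\|\tilde v_i\|_2^2}{D_i\bar c_i}+N\sum_{j\in J}\|v_j\|_2^2,$$
which is comparable to $\|v\|_2^2$. The drifts in (9) are divergence free, and the terms containing $\Lambda$ add up to a square. For $N$ large, independently of $\Lambda$, we get
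$$y'+2\lambda\|\nabla v\|_2^2+\frac{2\Lambda}\epsilon\|q\|_2^2\le C\|B\|_2^2 .$$

Since $\|\nabla\Phi_0\|_6\le C\|\rho\|_2$ and $\|v\|_3^2\le C\|v\|_2\|\nabla v\|_2$,
$$\|B\|_2^2\le C\big(1+\|u\|_2^2+\|q\|_2^2\big)+C\big(\|r\|_2^2+\|q\|_2^2\big)\|v\|_2\|\nabla v\|_2 .$$
The term with $r$ is absorbed for large $\Lambda$. Young's inequality and $\|q\|_2^2\le Cy$ then give
$$y'+\lambda\|\nabla v\|_2^2+\frac{2\Lambda}\epsilon\|q\|_2^2\le C(1+\|u\|_2^2)+C(1+y^2)\|q\|_2^2 .$$
The fluid energy satisfies
$$\tfrac d{dt}\|u\|_2^2+\lambda\|u\|_2^2\le C\|\rho\nabla\Phi\|_{6/5}^2\le C(1+\|q\|_2^4)\le C+Cy\|q\|_2^2 .$$
Thus $Y=y+C_1\|u\|_2^2$, with $C_1$ large, obeys
$$Y'+\lambda_1\big(Y+\|\nabla v\|_2^2\big)+\Big(\frac{2\Lambda}\epsilon-C_2(1+Y^2)\Big)\|q\|_2^2\le C_2 .$$
Let $Y_1=1+\max(Y(0),C_2/\lambda_1)$ and take $\Lambda\ge\epsilon C_2(1+Y_1^2)$. Then the bound $Y\le Y_1$ improves to $Y\le Y_1-1$. This bounds $c$ in $L^2$ uniformly in time.

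By (4), we also have $[\nabla v]_2^2+\Lambda[q]_2^2\le C$. Since $\|\nabla\Phi\|_6\le C$,
$$[\rho\nabla\Phi]_2^2\le C\big(\|r\|_3^2+[q]_2[\nabla v]_2\big)\to0\quad\text{as }\Lambda\to\infty .$$
For admissible $u_0$, Lemma 2 now bounds $u$ in $V$. ∎

## 6. Proof of case D

As $\epsilon\to0$, the potential approaches the solution of a uniformly elliptic equation. De Giorgi's theorem gives that solution a modulus of continuity independent of the derivatives of $c$. This is what closes the estimate.

Put $D=D_1$ and
$$S=\sum c_i,\qquad \sigma=\sum D_iz_i^2c_i,\qquad \omega=\sum(D_i-D)z_ic_i,\qquad g=\rho/\epsilon=-\Delta\Phi .$$
Extend $c$ by $c^0$ to negative times, and let $X=\sup_{0\le t\le T}\|c\|_{W^{2,1}_6(\Omega\times(t-1,t))}$. With $U_0$ from Lemma 2, assume on $[0,T]$ that

$$X\le L,\qquad \frac1{2R}\le S\le2R^2,\qquad \|\nabla u\|_2\le U_0+1 .\tag{10}$$

The number $L$ is chosen at the end. Constants $C$ do not depend on $L$, constants $C_L$ may, and $o(1)$ refers to $\delta\to0$ with $L$ fixed. By (10), $0<\sigma_0\le\sigma\le C$ with $\sigma_0=\sigma_0(R)$. The functions $c$ and $\nabla c$ have space-time Hölder norms at most $C_L$.

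Summing (1) with weights $z_i$ gives

$$\partial_t\rho=\operatorname{div}(\sigma\nabla\Phi+Z),\qquad Z=D\nabla\rho+\nabla\omega-\rho u .\tag{11}$$

If $\psi\in H^1$ is time independent with trace $W$, testing (11) with $\Phi-\psi$ yields

$$\frac\epsilon2\frac d{dt}\|\nabla(\Phi-\psi)\|_2^2+\int\sigma|\nabla(\Phi-\psi)|^2=-\int(\sigma\nabla\psi+Z)\cdot\nabla(\Phi-\psi).\tag{12}$$

**Step 1: the charge is small.** We have $\|Z\|_2\le C_L$ and $\|g(0)\|_6\le R$. So (12) with $\psi=\Phi_W$ gives $\sup_t\|\nabla\Phi\|_2\le C_L$.

Equation (11) also reads
$$\epsilon(\partial_t+u\cdot\nabla-D\Delta)g+\sigma g=h:=\nabla\sigma\cdot\nabla\Phi+\Delta\omega,\qquad g|_{\partial\Omega}=0 .$$
Testing with $g^5$ gives $\epsilon\frac d{dt}\|g\|_6^6+\sigma_0\|g\|_6^6\le C\|h\|_6^6$. The kernel $\epsilon^{-1}e^{-\sigma_0t/\epsilon}$ has integral $1/\sigma_0$ on $(0,\infty)$, so

$$[g]_6\le C\big(1+[\,|\nabla c||\nabla\Phi|\,]_6+\delta L\big).\tag{13}$$

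For every $\beta>0$, elliptic regularity and interpolation give $\|\nabla\Phi\|_6\le\beta\|g\|_6+C_\beta(1+\|\nabla\Phi\|_2)$. Since $|\nabla c|\le C_L$, (13) implies $[g]_6+[\nabla\Phi]_6\le C_L$.

Thus $\rho$ has $L^6$ norm at most $C_L\epsilon$ on each unit time slab. Interpolating with the Hölder bounds,
$$\sup_t\|\rho\|_{C^1}=o(1),\qquad \sup_t\|Z\|_2=o(1).$$
Also $[K\rho\nabla\Phi]_2\le C_LK\epsilon=o(1)$. Lemma 2 improves the third bound in (10).

**Step 2: bounds on $S$.** We have
$$(\partial_t+u\cdot\nabla-D\Delta)S=\sum(D_i-D)\Delta c_i+\nabla(D\rho+\omega)\cdot\nabla\Phi-(D\rho+\omega)g .$$
By Step 1, the right side is $o(1)$ in the norm $[\cdot]_2$. The functions $(S-R^2)_+$ and $(1/R-S)_+$ vanish initially and on $\partial\Omega$. Testing with them and using (4) shows that they are $o(1)$ in $L^\infty_tL^2$. Their Lipschitz constants in space are at most $C_L$, so they are uniformly $o(1)$. This improves the second bound in (10).

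**Step 3: the elliptic potential.** At each time let $\Psi$ solve
$$\operatorname{div}(\sigma\nabla\Psi)=0,\qquad \Psi|_{\partial\Omega}=W.$$
The maximum principle and the global De Giorgi–Nash estimate [13, Theorem 8.29] give $\|\Psi\|_{C^\alpha(\bar\Omega)}\le C$. Here $\alpha$ and $C$ depend only on $\Omega$, $W$ and the ellipticity bounds, and so not on $L$.

Since $\Delta\Psi=-\sigma^{-1}\nabla\sigma\cdot\nabla\Psi$, we have
$$\|\Psi\|_{W^{2,6}}\le C\big(1+\|\nabla c\|_{12}\|\nabla\Psi\|_{12}\big).$$
By extension and mollification, write $\Psi=\Psi_1+\Psi_2$ with $\|\Psi_1\|_{C^2}\le C_\beta$ and $\|\Psi_2\|_\infty\le\beta$. Apply the Gagliardo–Nirenberg inequality
$$\|\nabla f\|_{12}^2\le C\|f\|_\infty\|f\|_{W^{2,6}}$$
to $\Psi_2$. This gives $\|\nabla\Psi\|_{12}^2\le C\beta\|\nabla c\|_{12}\|\nabla\Psi\|_{12}+C_\beta$, and hence $\|\nabla\Psi\|_{12}\le C\beta\|\nabla c\|_{12}+C_\beta$. In particular $\|\Psi\|_{W^{2,6}}\le C_L$. Applying the same inequality to $c$, we obtain

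$$\big\|\,|\nabla c||\nabla\Psi|\,\big\|_6\le C\beta\|c\|_{W^{2,6}}+C_\beta .\tag{14}$$

**Step 4: $\Phi$ is close to $\Psi$.** For $t_0\ge\sqrt\epsilon$, use (12) on $[t_0-\sqrt\epsilon,t_0]$ with $\psi=\Psi(t_0)$. By the equation for $\Psi(t_0)$, we may replace $\sigma\nabla\psi$ on the right by $(\sigma(t)-\sigma(t_0))\nabla\psi$. This is $o(1)$ in $L^2$, and so is $Z$. Therefore
$$\|\nabla(\Phi-\Psi)(t_0)\|_2^2\le C_Le^{-\sigma_0/\sqrt\epsilon}+o(1)=o(1).$$
For $t_0<\sqrt\epsilon$ the left side is at most $C_L$.

Since $\|\nabla(\Phi-\Psi)\|_\infty\le C_L(1+\|g\|_6)$,
$$\|\nabla(\Phi-\Psi)\|_6^6\le C_L\|\nabla(\Phi-\Psi)\|_2^2\,(1+\|g\|_6)^4 .$$
Hölder's inequality in time, with exponents $3$ and $3/2$, gives $[\nabla(\Phi-\Psi)]_6=o(1)$. Together with (14),

$$[\,|\nabla c||\nabla\Phi|\,]_6\le C\beta L+C_\beta+o(1).\tag{15}$$

**Step 5: closing the estimate.** Write
$$\partial_tc_i-D_i\Delta c_i=F_i:=-u\cdot\nabla c_i+D_iz_i(\nabla c_i\cdot\nabla\Phi-c_ig).$$
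We use the $W^{2,1}_6$ estimate for the Dirichlet heat equation [12, Theorem IV.9.1]. For $t\le2$ we apply it from the initial time. For $t>2$ we use a time cutoff and the bound $c_i\le2R^2$. This gives $X\le C(1+[F]_6)$. Moreover,
$$\|u\cdot\nabla c\|_6\le C\|\nabla c\|_\infty\le\beta\|c\|_{W^{2,6}}+C_\beta .$$
Combining this with (13) and (15),
$$X\le C\beta L+C_\beta+o(1).$$
Choose $\beta$ with $C\beta\le1/4$. Then choose $L\ge8C_\beta$ larger than the initial value of $X$. Finally choose $\delta$ small. We obtain $X\le L/2$, so all three bounds in (10) are improved. ∎

The proof also gives quasi-neutrality uniformly in time: $[\rho]_6\le C\epsilon$ for all $T$.

## 7. Proof of case E

After rescaling, $\Omega$ is the unit ball. By uniqueness the solution is $O(3)$-equivariant. Thus $u$ is radial and divergence free, so $u=0$. Suppose $T_*<\infty$. In this section constants may depend on the data and on $T_*$.

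**Mass.** Let $k=\max_i\|c_i^0\|_\infty$ and $Q(s)=\int_0^s\log_+(\tau/k)\,d\tau$. Testing (1) with $Q'(c_i)/D_i$ gives
$$\frac d{dt}\sum_i\frac1{D_i}\int Q(c_i)\le-\frac1\epsilon\int\rho\sum_iz_i(c_i-k)_+\le C,$$
because $|\rho-\sum z_i(c_i-k)_+|\le C$. Hence $\|c\|_1\le C$.

**A scale-critical identity.** We use the Newtonian potential of a weighted total mass, as is done for reaction–diffusion systems in [18]. In the radial case the electric term has a favourable sign.

Let $r=|x|$, $w=\sum c_i/D_i$, $S=\sum c_i$ and $E=-\partial_r\Phi$. For all valences and diffusivities,
$$r^2\partial_tw=\partial_r\big(r^2(\partial_rS-\rho E)\big),\qquad \rho=\epsilon(\partial_rE+2E/r).$$
Multiply the first equation by $1/r-1$ and integrate over $(0,1)$. Since $E(0)=0$,
$$\frac d{dt}\int_0^1w\,r(1-r)\,dr+S(0)+\frac\epsilon2E(1)^2+2\epsilon\,a(t)=\sum_i\gamma_i,\qquad a(t):=\int_0^1E^2\,\frac{dr}r .$$
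So $\int_0^{T_*}a\,dt<\infty$. Together with the mass bound, the identity also gives $\int_0^1w\,r\,dr\le C$. Hence
$$|E(r)|\le\frac1{\epsilon r^2}\int_0^r|\rho|s^2\,ds\le\frac Cr .$$

**The $L^2$ estimate.** Let $I=(\ell,2\ell)$ with $\ell=2^{-j}$, $j\ge1$, and put $e_I=\int_IE^2dr$. Then $e_I\le2\ell a$ and $e_I\le C/\ell$, so $e_I/\ell+e_I^2\le Ca$.

For radial $v\in H^1$,
$$\sup_Iv^2\le\ell^{-1}\int_Iv^2dr+2\Big(\int_Iv^2dr\int_I|\partial_rv|^2dr\Big)^{1/2}.$$
Therefore, for every $\beta>0$,
$$\int_IE^2v^2dr\le\beta\int_I|\partial_rv|^2dr+C_\beta\,a\int_Iv^2dr .$$
Multiplying by $\ell^2$ and summing over $j$ gives
$$\|Ev\|_2^2\le4\beta\|\nabla v\|_2^2+C_\beta\,a\,\|v\|_2^2 .$$

Take $v=c_i-\gamma_i$, where $\gamma_i$ is constant. Testing (1) with $v$ gives
$$\tfrac d{dt}\|v\|_2^2+D_i\|\nabla v\|_2^2\le C\|Ev\|_2^2+Ca .$$
For small $\beta$ this yields $\frac d{dt}\|v\|_2^2\le Ca(1+\|v\|_2^2)$. Since $a$ is integrable, $\|c\|_2$ stays bounded up to $T_*$. This contradicts (3) and completes the proof of the theorem. ∎
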